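\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P_{\mu_0,M}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{A short justification of the rotation-Camassa-Holm approximation to the Green-Naghdi equations with the Coriolis effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Gui and Liu that a family of unidirectional equations, which includes the rotation-Camassa-Holm (R-CH) equation, approximates the rotation-Green-Naghdi (R-GN) equations with error $O(\mu^2t)$ for times of order $1/\e$. When $\sqrt\mu\,u_x$ is added to the unknowns, each model becomes the orthogonal projection of a first-order symmetric hyperbolic system onto a fixed translation-invariant subspace. The matrices are polynomial and do not contain $\mu$. One first-order energy estimate then gives existence and uniqueness for both models, as well as the error bound. Some misprints in the original statement are corrected.
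\end{abstract}

\section{Introduction}\label{sec-intro}

Long waves on a layer of water are usually studied through asymptotic models, which depend on an amplitude parameter $\e$ and a shallowness parameter $\mu$. Near the Equator, the Earth's rotation adds one term to the Green-Naghdi model \cite{GN}. The elevation $\eta$, the depth $h=1+\e\eta>0$ and the averaged velocity $u$ then obey the R-GN equations
\begin{equation}\label{RGN}
\begin{cases}
\eta_t+(hu)_x=0,\\
u_t+\eta_x+\e uu_x+2\Omega\eta_t=\dfrac{\mu}{3h}\big(h^3(u_{xt}+\e uu_{xx}-\e u_x^2)\big)_x,
\end{cases}
\end{equation}
where the constant $\Omega$ is the rotation frequency. In the Camassa-Holm regime
\[
\cP=\{(\e,\mu):\ 0<\mu\le\mu_0,\ 0<\e\le M\sqrt\mu\},
\]
right-going waves are described by scalar equations
\begin{equation}\label{BBM}
v_t+f(\e v)v_x+\mu(\alpha v_{xxx}+\beta v_{xxt})=\e\mu(\gamma vv_{xxx}+\delta v_xv_{xx}),
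\end{equation}
with $f$ a cubic polynomial. The R-CH equation \cite{GLS} is one of them.

For $\Omega=0$ this approximation was justified by Constantin and Lannes \cite{CL}. Chen, Gui and Liu \cite[Theorem 5.1]{CGL} treated general $\Omega$: the pair $(\eta,u)$ built from a solution of \eqref{BBM} stays within $O(\mu^2t)$ of a solution of \eqref{RGN} on $[0,T/\e]$. Their argument uses two separate well-posedness theories. The one for \eqref{BBM} is referred to \cite{CL}. The one for \eqref{RGN} follows Li \cite{Li} and Israwi \cite{Is}. It inverts $\mathfrak T=h-\frac\mu3\partial_xh^3\partial_x$, uses a second-order symmetrizer, and estimates many commutators with $\mathfrak T^{-1}$ in norms depending on $\mu$. Without rotation, other routes to well-posedness are the good unknowns of Duch\^ene and Israwi \cite{DI}, who also sketch direct energy estimates, and, for fixed parameters, the Lagrangian formulation of Inci \cite{In}.

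Our proof rests on the following observation. With the extra unknown $z=\sqrt\mu\,u_x$, or $z=\sqrt\mu\,v_x$, both \eqref{RGN} and \eqref{BBM} are exactly of the form
\begin{equation}\label{proj}
\Pi\big(S(\e V)V_t+A(\e V)V_x+\e G(V)\big)=0,\qquad \Pi V=V.
\end{equation}
Here $S$ and $A$ are symmetric matrices with polynomial entries independent of $\mu$, and $\Pi$ is the orthogonal projection onto the subspace defined by the relation for $z$. All the dispersion is carried by $\Pi$. Since $\Pi$ commutes with derivatives, it drops out of the energy identity. The textbook proof for symmetric hyperbolic systems \cite{Ka,Ma} therefore handles both models at once, and is automatically uniform in $\mu$. No third-order term has to be estimated, and the only commutators are those of $(1-\partial_x^2)^{r/2}$ with a function.

Viewing dispersion as a constraint is not new. Noelle, Parisot and Tscherpel \cite{NPT} use a projection structure for the time-discrete Green-Naghdi equations. Closest to this note is the work of Duch\^ene, Duran and Msheik \cite{DDM}. There, systems of the form \eqref{proj} arise as singular limits of stiff hyperbolic systems, with applications to relaxations of the Benjamin-Bona-Mahony and Green-Naghdi equations. What we add is the pair of identities in Lemma \ref{lem-sym}, and their direct use, with no relaxation limit, to prove the approximation theorem. The consistency computation is a compressed version of those in \cite{CL,CGL}.

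The result is Theorem \ref{thm-main}. It covers the whole two-parameter family of equations and the whole regime $\cP$, and it bounds the error in Sobolev norms. The statement in the arXiv version of \cite{CGL} has misprinted coefficients and leaves the positivity of the initial depth implicit. Remarks \ref{rem-coef} and \ref{rem-compare} list the differences.

Section \ref{sec-cons} contains the consistency computation. Section \ref{sec-local} puts both models in the form \eqref{proj} and solves that equation. Section \ref{sec-just} proves the approximation theorem. Throughout, $\|\cdot\|_r$ is the norm of $H^r(\R)$, $(\cdot,\cdot)$ is the $L^2$ inner product, and $\Lambda=(1-\partial_x^2)^{1/2}$.

\section{Derivation of the rotation-Camassa-Holm equation}\label{sec-cons}

For any pair $(\eta,u)$, with $h=1+\e\eta$, define the residuals
\begin{equation}\label{res}
\begin{split}
R_1&=\eta_t+(hu)_x,\\
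R_2&=h\big(u_t+\e uu_x+\eta_x-2\Omega(hu)_x\big)-\tfrac\mu3\big(h^3(u_{xt}+\e uu_{xx}-\e u_x^2)\big)_x.
\end{split}
\end{equation}
When $h>0$, the system \eqref{RGN} is equivalent to $R_1=R_2=0$.

\begin{definition}
A family $(\eta,u)$ indexed by $\cP$ is \emph{consistent} of order $s$ on $[0,T/\e]$ if $\mu^{-2}R_1$ and $\mu^{-2}R_2$ are bounded in $L^\infty([0,T/\e];H^s)$.
\end{definition}

We use the constants
\[
c=\sqrt{1+\Omega^2}-\Omega,\qquad n=1+c^2,\qquad \kappa=\frac{3c^2}{n},\qquad q=\frac1{3n},
\]
so that $2\Omega c=1-c^2$, and
\begin{align*}
\omega_1&=-\frac{3c(c^2-1)(c^2-2)}{2n^3},&
\omega_2&=\frac{(c^2-2)(c^2-1)^2(8c^2-1)}{2n^5},\\
\gamma_0&=-\frac{c^2(5c^2-1)}{3n^3},&
\gamma_1&=-\frac{c^2(3c^4+11c^2+5)}{6n^3}.
\end{align*}
Given $p\in\R$ and $\theta\in[0,1]$, put $\lambda=\frac12(\theta^2-\frac13)$. The coefficients of \eqref{BBM} are
\begin{equation}\label{coef}
\begin{gathered}
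f(y)=c+\kappa y+\omega_1y^2+\omega_2y^3,\qquad \alpha=c(p+\lambda),\qquad \beta=p+\lambda-c^2q,\\
\gamma=\gamma_0-\kappa(p+\lambda),\qquad \delta=\gamma_0+2\gamma_1-\kappa(3p+\lambda).
\end{gathered}
\end{equation}
To recover $(\eta,u)$ from $v$, let $H(y)=y/c+H_2y^2+H_3y^3+H_4y^4$, where
\[
H_2=\frac{2-\kappa}{2c^2},\qquad H_3=2\Omega H_2+\frac{\omega_1}3,\qquad H_4=2\Omega H_3+\frac{\omega_2}4,
\]
and let
\[
Q[v]=\gamma_0vv_{xx}+\gamma_1v_x^2,\qquad
B[v]=Q[v]+2q\,vv_{xx}+\tfrac12v_x^2,\qquad
w=\lambda\big(v_{xx}+\tfrac{2\e}{c}vv_{xx}\big).
\]
The pair associated with $v$ is
\begin{equation}\label{rec}
u=v+\mu Kw,\qquad
\eta=\frac{H(\e v)}{\e}+\mu K\Big(qv_{xt}-\e B[v]+\frac wc+2\e\lambda H_2vv_{xx}\Big).
\end{equation}
Here $K$ is either the identity, as in \cite{CGL}, or $(1-\mu\partial_x^2)^{-1}$. The two choices give pairs that differ by $O(\mu^2)$, and the second avoids a loss of two derivatives.

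\begin{theorem}\label{thm-cons}
Assume \eqref{coef} and $\beta<0$. There is an absolute constant $D_0>0$ with the following property. If $s\ge0$ and a family of solutions $v$ of \eqref{BBM} is bounded in $L^\infty([0,T/\e];H^{s+D_0})$, then the family \eqref{rec} is consistent of order $s$, and $\eta,u,\eta_t,u_t$ are bounded in $L^\infty([0,T/\e];H^s)$.
\end{theorem}

\begin{proof}
The operators $(1+\beta\mu\partial_x^2)^{-1}$ and $K$ have norm at most $1$ on every $H^r$. By \eqref{BBM}, each time derivative of $v$ thus costs at most three space derivatives, uniformly on $\cP$.

Below, $O(\mu^k)$ stands for $\mu^k$ times an expression built from derivatives of $v$ by products, applications of $K$, and sums with bounded coefficients. Such remainders can be differentiated and multiplied. Only a fixed number of derivatives occurs, so these expressions are bounded in $H^s$ if $D_0$ is large. In particular $\eta,u,\eta_t,u_t$ are bounded. We write $\equiv$ for equality up to $O(\mu^2)$.

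Since $\e^2\le M^2\mu$, we may drop terms containing $\e^4$ or $\e^2\mu$. We may also replace $\mu K$ by $\mu$, because $K-I$ is $0$ or $\mu K\partial_x^2$. We shall repeatedly use
\begin{equation}\label{low}
v_t=-(c+\e\kappa v)v_x+O(\mu)=-cv_x+O(\sqrt\mu),\qquad vv_{xxx}=\big(vv_{xx}-\tfrac12v_x^2\big)_x,
\end{equation}
and the same relations for $u=v+O(\mu)$.

\smallskip
\emph{Step 1: removing $p$ and $\lambda$.}
By \eqref{low}, $\mu(v_t+cv_x)_{xx}\equiv-\e\mu\kappa(vv_{xxx}+3v_xv_{xx})$. Hence \eqref{BBM} and \eqref{coef} give
\[
v_t+f(\e v)v_x\equiv\mu\big(c^2qv_{xt}+\e Q[v]+\e\kappa\lambda v_x^2\big)_x.
\]
Replacing $v$ by $u$ adds to the left side
\[
\mu\big(w_t+cw_x+\e\kappa(vw)_x\big)\equiv\e\mu\kappa\lambda\big(vv_{xx}-(vv_x)_x\big)_x=-\e\mu\kappa\lambda(v_x^2)_x.
\]
Together with Taylor's formula for $H$, this yields
\begin{equation}\label{normal}
u_t+f(\e u)u_x\equiv\mu\big(c^2qu_{xt}+\e Q\big)_x,\qquad
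\eta\equiv\frac{H(\e u)}\e+\mu\big(qu_{xt}-\e B\big),
\end{equation}
where now $Q=Q[u]$ and $B=B[u]$. In particular,
\begin{equation}\label{hu}
h=1+\e u/c+O(\mu),\qquad hu\equiv u+uH(\e u)-\e\mu cq\,uu_{xx}.
\end{equation}

\emph{Step 2: the terms without dispersion.}
Modulo $y^4$,
\begin{equation}\label{simple}
H'+y-2\Omega(y+yH)'=f,\qquad (y+yH)'=fH'.
\end{equation}
The first identity, and the coefficients of $1$ and $y$ in the second, follow directly from the definition of $H$ and $2\Omega c=1-c^2$. The coefficients of $y^2$ and $y^3$ in the second reduce to
\[
\frac nc\,\omega_1=(3c^2-2\kappa)H_2,\qquad \frac nc\,\omega_2=(4c^2-3\kappa)H_3-2\omega_1H_2.
\]
These hold because
\[
H_2=\frac{2-c^2}{2c^2n},\qquad H_3=\frac{(c^2-1)(c^2-2)(2c^2+1)}{2c^3n^3},
\]
and $(4c^2-5)(2c^2+1)+3(2-c^2)=(c^2-1)(8c^2-1)$.

\smallskip
\emph{Step 3: the first residual.}
By \eqref{normal}--\eqref{simple},
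\[
R_1\equiv H'(\e u)\big(u_t+f(\e u)u_x\big)+\mu(qu_{xtt}-\e B_t)-\e\mu cq(uu_{xx})_x.
\]
By \eqref{low} and \eqref{normal}, the first two terms are
\begin{align*}
H'(\e u)\big(u_t+f(\e u)u_x\big)&\equiv\mu cq\,u_{xxt}+\e\mu\big(Q/c-cq(2-\kappa)(uu_{xx}-\tfrac12u_x^2)\big)_x,\\
\mu(qu_{xtt}-\e B_t)&\equiv-\mu cq\,u_{xxt}+\e\mu\big(cB+cq\kappa(uu_{xx}+u_x^2)\big)_x.
\end{align*}
Therefore
\[
R_1\equiv\frac{\e\mu}c\Big(\big[n\gamma_0+c^2q(2\kappa-1)\big]uu_{xx}
+\big[n\gamma_1+\tfrac12c^2+c^2q(1+\tfrac\kappa2)\big]u_x^2\Big)_x.
\]
Both square brackets vanish by the definitions of $\gamma_0$ and $\gamma_1$.

\smallskip
\emph{Step 4: the second residual.}
From \eqref{normal}--\eqref{simple} and $nq=\frac13$ we get
\begin{align*}
u_t+\e uu_x+\eta_x-2\Omega(hu)_x
&\equiv u_t+f(\e u)u_x+\mu\big(qu_{xt}-\e B+\e(1-c^2)q\,uu_{xx}\big)_x\\
&\equiv\tfrac\mu3\big(u_{xt}-\e uu_{xx}-\tfrac32\e u_x^2\big)_x.
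\end{align*}
Multiplication by $h$ adds $-\frac13\e\mu uu_{xxx}$, and so gives $\frac\mu3(u_{xt}-2\e uu_{xx}-\e u_x^2)_x$. This cancels the last term of $R_2$, because $\mu h^3u_{xt}\equiv\mu(u_{xt}-3\e uu_{xx})$. Thus $R_2\equiv0$.
\end{proof}

\begin{remark}\label{rem-coef}
Formulas \eqref{coef} and \eqref{rec}, with $K=I$, are those of \cite[Theorem 2.2]{CGL} after three corrections.
\begin{enumerate}
\item[(a)] In $\gamma$, the printed $p$ must be $p+\lambda$, as it is in \cite{CL} for $\Omega=0$.
\item[(b)] In the coefficient of $vv_{xx}$ in $B$, called $A_1$ in \cite{CGL}, the factor $2\Omega$ must be $2\Omega c$.
\item[(c)] The printed formula for $u$ lacks the factor $\e\mu$ in front of $vv_{xx}$, and the $\lambda$-terms of $\eta$ are misprinted. Ours come from expanding the second relation in \eqref{normal}, which is the rule prescribed in \cite{CGL}.
\end{enumerate}
The R-CH equation is the case $p+\lambda=-(c^4+6c^2-1)/(6n^2)$, $\lambda=(c^4-2c^2+5)/(12n^2)$. With correction (a), these values give
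\[
\beta=-\frac{3c^4+8c^2-1}{6n^2},\qquad \delta=2\gamma=-\frac{2c^2}{n}\beta,
\]
as required in \cite[Remark 2.1]{CGL}.
\end{remark}

\section{Local well-posedness}\label{sec-local}

Fix $s>\frac32$, so that $H^{s-1}$ is an algebra embedded in $L^\infty$, and let $0<\e\le\e_0$. Let $\Pi$ be an orthogonal projection of $L^2(\R;\R^d)$ that commutes with translations, and hence with scalar Fourier multipliers. Put $X^r=H^r\cap\operatorname{Ran}\Pi$.

Let $S$ and $A$ be polynomial maps from $\R^d$ to real symmetric matrices, and let $G:\R^d\to\R^d$ be polynomial with $G(0)=0$. We write
\[
\cN(V)=S(\e V)V_t+A(\e V)V_x+\e G(V).
\]
On a given time interval, $\mathcal X^s$ is the space of $V\in L^\infty_tX^s$ with $V_t\in L^\infty_tX^{s-1}$, with its natural norm. All constants in this section may depend on $s$, $d$, $\e_0$ and on bounds for the degrees and coefficients of $S,A,G$. \emph{They never depend on $\Pi$ or $\e$.}

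\begin{theorem}\label{thm-local}
For $R,b>0$ there are $T,C>0$ such that the following holds. If $V_0\in X^s$, $\|V_0\|_s\le R$ and $S(\e V_0)\ge bI$, then the problem
\begin{equation}\label{ivp}
\Pi\cN(V)=0,\qquad V(0)=V_0
\end{equation}
has a solution $V\in C([0,T/\e];X^s)\cap C^1([0,T/\e];X^{s-1})$ with $\|V\|_{\mathcal X^s}\le C$ and $S(\e V)\ge\frac b2I$. It is the only solution that is bounded in $X^s$, is Lipschitz in time with values in $L^2$, and has $S(\e V)$ uniformly positive definite.
\end{theorem}

\subsection{Symmetrization}

We first show that Theorem \ref{thm-local} applies to both models. Let $\Pi_\mu$ be the orthogonal projection onto the closed, translation-invariant subspace
\[
\{V\in L^2(\R;\R^d):\ V_d=\sqrt\mu\,\partial_xV_{d-1}\}.
\]
For $F\in L^2(\R;\R^d)$ put $F^\flat=(F_1,\dots,F_{d-2},\,F_{d-1}-\sqrt\mu\,\partial_xF_d)$. Testing against this subspace and integrating by parts gives
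\begin{equation}\label{flat}
\Pi_\mu F=0\iff F^\flat=0,\qquad\text{and}\qquad \Pi_\mu F=\Pi_\mu(F^\flat,0)\ \text{ if }F^\flat\in L^2.
\end{equation}

For \eqref{BBM} we take $V=(v,z)$, $G=0$ and
\begin{equation}\label{mat1}
S=\begin{pmatrix}1&0\\0&-\beta\end{pmatrix},\qquad
A=\begin{pmatrix}f(\e v)&(\delta-\gamma)\e z\\(\delta-\gamma)\e z&\gamma\e v-\alpha\end{pmatrix}.
\end{equation}
For \eqref{RGN} we take $V=(\eta,u,z)$, set
\[
a=1-2\Omega\e u-h(\e z)^2,\qquad m=a+(1-a)^2\ge\tfrac34,
\]
and define
\begin{equation}\label{mat2}
\begin{gathered}
S=\begin{pmatrix}m&0&0\\0&h&0\\0&0&\frac13h^3\end{pmatrix},\qquad
A=\e uS+\begin{pmatrix}0&ah&0\\ah&-2\Omega h^2&-\frac23h^3\e z\\0&-\frac23h^3\e z&0\end{pmatrix},\\
G=\frac{\e}{\sqrt\mu}\big((2\Omega u+\e hz^2)^2hz,\ 0,\ 0\big).
\end{gathered}
\end{equation}
In both cases $S$ and $A$ are fixed polynomials in $\e V$, and the coefficients of $G$ are bounded on $\cP$. The matrix $S$ is positive definite when $\beta<0$ in the first case, and when $h>0$ in the second.

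\begin{lemma}\label{lem-sym}
(i) For \eqref{mat1} and $z=\sqrt\mu\,v_x$, the expression $\cN(V)^\flat$ is the left side of \eqref{BBM} minus its right side.

(ii) For \eqref{mat2} and $z=\sqrt\mu\,u_x$, one has $\cN(V)^\flat=(mR_1,R_2)$.
\end{lemma}

\begin{proof}
(i) We have
\begin{align*}
\cN_1&=v_t+f(\e v)v_x+(\delta-\gamma)\e\mu v_xv_{xx},\\
\sqrt\mu\,\cN_2&=\mu\big(-\beta v_{xt}+(\delta-\gamma)\e v_x^2+(\gamma\e v-\alpha)v_{xx}\big).
\end{align*}
Subtract the $x$-derivative of the second line from the first.

(ii) Since $\e G_1=(m-a)hu_x$, we get $\cN_1=m(\eta_t+\e u\eta_x+hu_x)=mR_1$. By the choice of $a$,
\[
ah\eta_x-\tfrac23\e h^3zz_x=(1-2\Omega\e u)h\eta_x-\tfrac\e3(h^3z^2)_x.
\]
Consequently
\begin{align*}
\cN_2&=h\big(u_t+\e uu_x+\eta_x-2\Omega(hu)_x\big)-\tfrac\e3(h^3z^2)_x,\\
\sqrt\mu\,\cN_3&=\tfrac\mu3h^3(u_{xt}+\e uu_{xx}-\e u_x^2)-\tfrac\e3h^3z^2,
\end{align*}
and $\cN_2-\sqrt\mu\,\partial_x\cN_3=R_2$.
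\end{proof}

By \eqref{flat}, each model is therefore equivalent to \eqref{proj} with $\Pi=\Pi_\mu$.

\begin{remark}\label{rem-uniq}
On a compact time interval, any distributional solution of either model with $V\in C_tH^s$ (and $\beta<0$, respectively $h>0$) lies in the uniqueness class of Theorem \ref{thm-local}. For \eqref{RGN}, $h$ has a positive lower bound because it tends to $1$ at infinity, and $R_1=0$ gives $\eta\in C^1_tH^{s-1}$. By the Lax-Milgram lemma, $\mathfrak T=h-\frac\mu3\partial_xh^3\partial_x$ is then a $C^1$ family of isomorphisms $H^1\to H^{-1}$. The equation $R_2=0$ gives $\mathfrak Tu\in C^1_tH^{-1}$, so $V\in C^1_tL^2$. For \eqref{BBM}, use $1+\beta\mu\partial_x^2$ in place of $\mathfrak T$.
\end{remark}

\subsection{Linearized analysis}

We return to a general $\Pi$. We need one classical commutator bound of Kato-Ponce type \cite{KP}: for $\varphi\in\R+H^s$ and $0\le r\le s$,
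\begin{equation}\label{comm}
\|[\Lambda^r,\varphi]\psi\|_0\le C\|\varphi_x\|_{s-1}\|\psi\|_{r-1}.
\end{equation}
To see this, separate the cases $|\xi-\zeta|\le\langle\zeta\rangle/2$ and $|\xi-\zeta|>\langle\zeta\rangle/2$ to get
\[
|\langle\xi\rangle^r-\langle\zeta\rangle^r|\le C|\xi-\zeta|\langle\zeta\rangle^{r-1}+C|\xi-\zeta|^s\langle\zeta\rangle^{r-s}.
\]
Then apply Young's inequality on the Fourier side, using $\langle\cdot\rangle^{1-s}\in L^2$. In particular, multiplication by $\varphi$ is bounded on $H^r$.

\begin{lemma}\label{lem-lin}
Let $\rho,b>0$, write $S=S(\e V)$ and $A=A(\e V)$, and assume $S\ge bI$. The following hold with $C=C(\rho,b)$.

(i) If $\|V\|_s\le\rho$ and $0\le r\le s$, then $\Pi S$ is an isomorphism of $X^r$ whose inverse has norm at most $C$.

(ii) Let $\|V\|_{\mathcal X^s}\le\rho$, $r\in\{0\}\cup[1,s]$ and $Y\in\mathcal X^{r+1}$. Put $F=\Pi(SY_t+AY_x)$. Then
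\begin{equation}\label{energy}
\frac{d}{dt}(S\Lambda^rY,\Lambda^rY)\le C\|Y\|_r\big(\e\|Y\|_r+\|F\|_r\big).
\end{equation}
\end{lemma}

\begin{proof}
In both parts let $Z=\Lambda^rY$, so that $\Pi Z=Z$. Note that $\|S_x\|_{s-1}+\|A_x\|_{s-1}\le C\e$.

(i) For $Y\in X^r$,
\[
b\|Y\|_r^2\le(SZ,Z)=(\Lambda^r\Pi SY,Z)-([\Lambda^r,S]Y,Z).
\]
By \eqref{comm}, $\|Y\|_r\le C\|\Pi SY\|_r+C\|Y\|_{r-1}$, and the last term is absent if $r=0$. Induction on $\lceil r\rceil$ gives $\|Y\|_r\le C\|\Pi SY\|_r$. The same bound holds uniformly for $(1-\tau)I+\tau S$, $0\le\tau\le1$. Hence $\Pi S$ is onto, by the method of continuity.

(ii) Since $S$ and $A$ are symmetric and $\Pi Z=Z$,
\[
\frac d{dt}(SZ,Z)=\big((S_t+A_x)Z,Z\big)+2\big(\Lambda^rF-[\Lambda^r,S]Y_t-[\Lambda^r,A]Y_x,\ Z\big).
\]
Here $\|S_t+A_x\|_{L^\infty}\le C\e$. The commutators vanish if $r=0$. If $r\ge1$, their $L^2$ norms are at most $C\e(\|Y_t\|_{r-1}+\|Y\|_r)$, and (i) gives $\|Y_t\|_{r-1}\le C(\|F\|_{r-1}+\|Y\|_r)$.
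\end{proof}

\begin{lemma}\label{lem-stab}
Let $V$ and $W$ have norm at most $\rho$ in $\mathcal X^s$, and let $S(\e V)\ge bI$. For $r=0$, and for $1\le r\le s-1$,
\[
\|(V-W)(t)\|_r\le Ce^{C\e t}\Big(\|(V-W)(0)\|_r+\int_0^t\|\Pi\cN(V)-\Pi\cN(W)\|_r\,dt'\Big),
\]
with $C=C(\rho,b)$.
\end{lemma}

\begin{proof}
For $Y=V-W$, the expression $S(\e V)Y_t+A(\e V)Y_x$ differs from $\cN(V)-\cN(W)$ by
\[
\big(S(\e V)-S(\e W)\big)W_t+\big(A(\e V)-A(\e W)\big)W_x+\e\big(G(V)-G(W)\big).
\]
This is $\e Y$ multiplied by a matrix whose entries are bounded in $\R+H^{s-1}$. Its $H^r$ norm is thus at most $C\e\|Y\|_r$. Apply \eqref{energy} and Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}

By Lemma \ref{lem-lin}(i), a solution in the uniqueness class belongs to $\mathcal X^s$. Uniqueness then follows from Lemma \ref{lem-stab} with $r=0$. For existence we use Friedrichs' method, which here amounts to changing the projection.

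\smallskip
\emph{Approximate solutions.}
Let $\chi_j$ be the sharp cutoff to frequencies $|\xi|\le j$. Then $\Pi_j=\chi_j\Pi$ is again an orthogonal projection commuting with translations, and all Sobolev norms are equivalent on its range. Take $j$ so large that $S(\e\chi_jV_0)\ge\frac34bI$. By Lemma \ref{lem-lin}(i), the problem
\[
\Pi_j\cN(V^j)=0,\qquad V^j(0)=\chi_jV_0
\]
is a locally Lipschitz ordinary differential equation on the open subset of $\operatorname{Ran}\Pi_j$ where $S(\e V)$ is uniformly positive definite.

Let $E^j=(S(\e V^j)\Lambda^sV^j,\Lambda^sV^j)$. Then $E^j(0)\le E_0$ for some $E_0=E_0(R)$. Fix $\rho>R$ with $b\rho^2/2>E_0+1$. As long as $\|V^j\|_s\le\rho$ and $S(\e V^j)\ge\frac b2I$, Lemma \ref{lem-lin}(i) gives $\|V^j_t\|_{s-1}\le C_1$. Lemma \ref{lem-lin}(ii), with $Y=V^j$ and $F=-\e\Pi_jG(V^j)$, and the embedding $H^{s-1}\subset L^\infty$ then give
\begin{equation}\label{boot}
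E^j(t)\le E^j(0)+C_2\e t,\qquad S(\e V^j(t))\ge\big(\tfrac34b-C_2\e t\big)I.
\end{equation}
The constants $C_1,C_2$ depend only on $R$ and $b$. Let $T=\min(1,b/8)/C_2$. For $t\le T/\e$, \eqref{boot} strictly improves both assumed bounds. Hence $V^j$ exists and satisfies them on $[0,T/\e]$.

\smallskip
\emph{Convergence.}
The functions $\cN(V^j)$ are bounded in $H^{s-1}$. For $k>j$ it follows that
\[
\|\Pi_k\cN(V^j)\|_0=\|\Pi_k(1-\chi_j)\cN(V^j)\|_0\le Cj^{1-s}.
\]
Lemma \ref{lem-stab}, applied with $\Pi_k$ and $r=0$, shows that $(V^j)$ is a Cauchy sequence in $C([0,T/\e];L^2)$. By interpolation it converges in $C_tH^{s'}$ for every $s'<s$, and $V^j_t$ converges weakly-$*$ in $L^\infty_tH^{s-1}$. The limit $V$ therefore solves \eqref{ivp} and obeys the stated bounds.

\smallskip
\emph{Continuity in time.}
We argue as in \cite{Ma}. The function $V$ is weakly continuous in $H^s$. Consider the equivalent Hilbert norm $|Y|^2=(S(\e V_0)\Lambda^sY,\Lambda^sY)$. By \eqref{boot}, weak lower semicontinuity and the bound $\|\partial_tS(\e V)\|_{L^\infty}\le C\e$, we have $|V(t)|^2\le|V_0|^2+C\e t$. Hence $V(t)\to V_0$ in $H^s$ as $t\downarrow0$.

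By uniqueness, this argument can be restarted at any time. It also runs backwards, since time reversal only changes the signs of $A$ and $G$. Thus $V\in C_tX^s$. Finally, $V_t=-(\Pi S)^{-1}\Pi(AV_x+\e G)$ belongs to $C_tX^{s-1}$ by Lemma \ref{lem-lin}(i). \qed

\begin{remark}
The same argument gives the large-time existence in \cite[Theorem 4.2]{CGL}, which we shall not need. There $\e,\mu\in(0,1)$ are unrelated, and one assumes both $1+\e\eta_0\ge b$ and $1-2\Omega\e u_0\ge b$. Since $\|z_0\|_{L^\infty}\le C\sqrt\mu R$, there is $\mu_1=\mu_1(R,b)>0$ such that initially $a\ge b/2$ whenever $\mu\le\mu_1$. In that case take $m=a$ and $G=0$ in \eqref{mat2}, which leaves Lemma \ref{lem-sym} valid. If $\mu>\mu_1$, then $\e\le\mu_1^{-1/2}\sqrt\mu$, and \eqref{mat2} applies as it stands.
\end{remark}

\section{Rigorous justification of the unidirectional approximations}\label{sec-just}

Put $\ell=0$ if $K=(1-\mu\partial_x^2)^{-1}$ in \eqref{rec}, and $\ell=2$ if $K=I$.

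\begin{theorem}\label{thm-main}
Fix $\Omega$, $\mu_0,M>0$, $p\in\R$ and $\theta\in[0,1]$. Assume \eqref{coef} and $\beta<0$. There is an absolute constant $D>0$ such that for all $s\ge0$, $v_0\in H^{s+D+1}$ and $b>0$, there are $T,C>0$ for which the following hold for every $(\e,\mu)\in\cP$.

(1) Equation \eqref{BBM} has a unique solution $v\in C([0,T/\e];H^{s+D})$ with $v(0)=v_0$. The pair $(\eta,u)$ given by \eqref{rec} belongs to $C([0,T/\e];(H^{s+D-\ell})^2)$.

(2) If $1+\e\eta(0)\ge b$, then \eqref{RGN} has a unique solution $(\underline\eta,\underline u)\in C([0,T/\e];(H^{s+D-\ell})^2)$ with initial value $(\eta,u)(0)$, and
\[
\|(\underline u-u)(t)\|_{s+1}+\|(\underline\eta-\eta)(t)\|_{s+1}\le C\mu^2t,\qquad 0\le t\le T/\e.
\]
In particular, for the same $t$,
\begin{equation}\label{error}
\|\underline u-u\|_{L^\infty([0,t]\times\R)}+\|\underline\eta-\eta\|_{L^\infty([0,t]\times\R)}\le C\mu^2t.
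\end{equation}
The constants $T$ and $C$ depend on $v_0$ only through a bound for $\|v_0\|_{s+D+1}$.
\end{theorem}

\begin{proof}
Let $D=D_0+6$ and $\sigma=s+D$. All bounds below are uniform on $\cP$. In both parts, uniqueness follows from Remark \ref{rem-uniq} and Theorem \ref{thm-local} with index $2$.

(1) Apply Theorem \ref{thm-local} with index $\sigma$ to \eqref{mat1} and the datum $(v_0,\sqrt\mu\,v_0')$. By Lemma \ref{lem-sym}(i) we obtain a solution of \eqref{BBM} with $(v,v_t)$ bounded in $C([0,T/\e];H^\sigma\times H^{\sigma-1})$. The operator $\mu K:H^{r-2}\to H^{r-\ell}$ has norm at most $\max(1,\mu_0)$. Hence $(\eta,u)$ is bounded in $C_tH^{\sigma-\ell}$, and $u(0)$ is bounded in $H^{\sigma+1-\ell}$.

(2) Use \eqref{mat2}, and let $W=(\eta,u,\sqrt\mu\,u_x)$. By part (1), $W(0)$ is bounded in $X^{\sigma-\ell}$, and $S(\e W(0))\ge\min(\frac34,b,\frac13b^3)I$. After decreasing $T$, Theorem \ref{thm-local} gives a solution $V=(\underline\eta,\underline u,\sqrt\mu\,\underline u_x)$ of \eqref{ivp} on $[0,T/\e]$ with $V(0)=W(0)$. It is continuous in $H^{\sigma-\ell}$ and bounded in $\mathcal X^{\sigma-\ell}$. By Lemma \ref{lem-sym}(ii), $(\underline\eta,\underline u)$ solves \eqref{RGN}.

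By Theorem \ref{thm-cons} with index $s+3$, $W$ is bounded in $\mathcal X^{s+2}$. The same theorem, Lemma \ref{lem-sym}(ii) and \eqref{flat} give
\[
\|\Pi_\mu\cN(W)\|_{s+1}\le\|mR_1\|_{s+1}+\|R_2\|_{s+1}\le C\mu^2.
\]
Lemma \ref{lem-stab}, with index $s+2$ and $r=s+1$, now yields $\|(V-W)(t)\|_{s+1}\le Ce^{CT}\mu^2t$. The embedding $H^1\subset L^\infty$ gives \eqref{error}.
\end{proof}

\begin{remark}\label{rem-compare}
We compare this with the wording of \cite[Theorem 5.1]{CGL}.

(i) The lower bound on the initial depth, and the dependence of $T$ on the size of the datum, are implicit there. Both enter through the existence theorems used in its proof, and \eqref{RGN} has no meaning where $h=0$. The bound holds automatically, with $b=\frac12$, when $\e$ is small. The further condition $1-2\Omega\e u(0)\ge b$, on which that proof also relies, is not needed here.

(ii) For $\ell=0$ the spaces in Theorem \ref{thm-main} are exactly those of \cite{CGL}. For $K=I$ the index printed there cannot be right in general: when $\lambda\ne0$, $u(0)$ contains $v_0''$ and need not lie in $H^{s+D}$. This does not affect the error estimate.

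(iii) Corrections (a) and (b) of Remark \ref{rem-coef} are necessary. Dividing \eqref{error} by $t$ and letting $t\to0$ shows that $R_1$ and $R_2$ must be $O(\mu^2)$ at $t=0$, in the sense of distributions. Suppose that we add a constant $g$ to $\gamma$, and add $\e\mu E$ to $\eta$, where $E$ is a linear combination of $vv_{xx}$ and $v_x^2$. The computation of Section \ref{sec-cons} then gives
\[
R_1\equiv\e\mu\big(\tfrac gc\,vv_{xxx}-cE_x\big),\qquad R_2\equiv\e\mu\big(g\,vv_{xxx}+E_x\big).
\]
Taking $\e=M\sqrt\mu$ and $\mu\to0$, we see that \eqref{error} can hold for all $v_0$ only if $g=0$ and $E=0$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{CGL} \textsc{R. M. Chen, G. Gui and Y. Liu}, On a shallow-water approximation to the Green-Naghdi equations with the Coriolis effect, arXiv:1801.04666 (2018).

\bibitem{CL} \textsc{A. Constantin and D. Lannes}, The hydrodynamical relevance of the Camassa-Holm and Degasperis-Procesi equations, {\it Arch. Ration. Mech. Anal.}, {\bf 192} (2009), 165--186.

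\bibitem{DDM} \textsc{V. Duch\^ene, A. Duran and K. Msheik}, Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems, arXiv:2606.01913 (2026).

\bibitem{DI} \textsc{V. Duch\^ene and S. Israwi}, Well-posedness of the Green-Naghdi and Boussinesq-Peregrine systems, arXiv:1611.04305 (2016).

\bibitem{GN} \textsc{A. Green and P. Naghdi}, A derivation of equations for wave propagation in water of variable depth, {\it J. Fluid Mech.}, {\bf 78} (1976), 237--246.

\bibitem{GLS} \textsc{G. Gui, Y. Liu and J. Sun}, A nonlocal shallow-water model arising from the full water waves with the Coriolis effect, arXiv:1801.04665 (2018).

\bibitem{In} \textsc{H. Inci}, On a Lagrangian formulation of the 1D Green-Naghdi system, arXiv:2111.06192 (2021).

\bibitem{Is} \textsc{S. Israwi}, Large time existence for 1D Green-Naghdi equations, {\it Nonlinear Anal.}, {\bf 74} (2011), 81--93.

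\bibitem{Ka} \textsc{T. Kato}, The Cauchy problem for quasi-linear symmetric hyperbolic systems, {\it Arch. Ration. Mech. Anal.}, {\bf 58} (1975), 181--205.

\bibitem{KP} \textsc{T. Kato and G. Ponce}, Commutator estimates and the Euler and Navier-Stokes equations, {\it Comm. Pure Appl. Math.}, {\bf 41} (1988), 891--907.

\bibitem{Li} \textsc{Y. A. Li}, A shallow-water approximation to the full water wave problem, {\it Comm. Pure Appl. Math.}, {\bf 59} (2006), 1225--1285.

\bibitem{Ma} \textsc{A. Majda}, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{NPT} \textsc{S. Noelle, M. Parisot and T. Tscherpel}, A class of boundary conditions for time-discrete Green-Naghdi equations with bathymetry, arXiv:2106.05048 (2021).

\end{thebibliography}

\end{document}
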